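# Chaos and Its Two Critical Exponents: Scaling Inequalities for the Feigenbaum Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical exponents given by the Feigenbaum constants $\delta$ and $\alpha$ are studied for all period $p$-tupling cascades of maps with an extremum of any real order $r>1$. It is proved that $p^{-\gamma}\le\delta/\alpha^r\le p^3$, where $\gamma=\log_2\frac{4r}{r-1}$, and that the power $3$ is optimal. The pairs of exponents are dense in a two-dimensional region, so no scaling law connects them. Nevertheless they do not classify chaos: infinitely many pairs of distinct universality classes share exactly the same $p$, $\delta$ and $\alpha$.

## I. Introduction

Many deterministic systems become chaotic through a cascade of period doublings, whose rates are the universal Feigenbaum constants $\delta$ and $\alpha$ [1,2]. Huberman and Rudnick identified $\log_\delta2$ as a critical exponent [3]. Xia and Feng recently argued, by analogy with phase transitions, that $\log_\delta2$ and $\log_\alpha2$ are two independent exponents which label the classes of chaos [4].

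Period doubling is one of infinitely many $p$-tupling cascades [5], and relations between $\delta$ and $\alpha$ are known in special cases. For period doubling, $\alpha^r-\alpha<\delta<\alpha^r$ [6]. For quadratic cascades approaching the final crisis, $\delta/\alpha^2\to2/3$ [7], and numerical and asymptotic work supports $\delta\propto\alpha^r$ more widely [8]. In this letter we prove that *the two exponents obey a two-sided inequality valid for every cascade, are otherwise tied by no equation, and do not determine the universality class*.

## II. The Feigenbaum constants as critical exponents

### A. The exponents of a cascade

Consider $f_c(x)=|x|^r+c$ with real $r>1$. For $r=2$ this is the logistic map in other coordinates. A parameter $c$ is *superstable* of period $N$ if $0$ has least period $N$. Define $A$ and $B$ by
$$\operatorname{sgn}(A)|A|^{r-1}=(f_c^{N-1})'(c),\qquad B=A\,\partial_cf_c^N(0).$$
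These magnifications restore the original form of the family:
$$Af^N_{c+t/B}(x/A)=\phi(t,|x|^r),\qquad \phi(t,y)=t+y+O(t^2+y^2).\tag{1}$$
By the chain rule,
$$\frac{B}{|A|^r}=T:=\sum_{k=0}^{N-1}\frac1{(f_c^k)'(c)} .$$

A *$p$-tupling cascade* is a sequence of superstable parameters $c_n$ of periods $p^n$, generated by repeating one combinatorial pattern. Its constants and exponents are
$$\delta=\lim\left|\frac{B_{n+1}}{B_n}\right|,\quad \alpha=\lim\left|\frac{A_{n+1}}{A_n}\right|,\quad \nu_1=\log_\delta p,\quad \nu_2=\log_\alpha p .$$
When the families (1) converge, $\delta$ and $\alpha$ are the usual ratios of parameter distances and of cycle distances. Convergence holds for every cascade when $r=2$ [2], and for the cascades constructed below for any $r$. Put
$$X=1/\nu_2,\qquad Y=1/\nu_1-r/\nu_2 .$$

**Theorem 1.** *Let $r>1$ and $\gamma=\log_2\frac{4r}{r-1}$. At every superstable parameter of period $N$,*
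$$(2N)^{-\gamma}\le T\le N^3.\tag{2}$$
*Hence every cascade whose constants exist satisfies*
$$p^{-\gamma}\alpha^r\le\delta\le p^3\alpha^r,\qquad\text{that is,}\qquad-\gamma\le Y\le3.\tag{3}$$

For the logistic map this reads $p^{-3}\le\delta/\alpha^2\le p^3$.

**Theorem 2.** *Fix $r>1$. There are cascades with $p\to\infty$, $\alpha$ bounded and $\delta\asymp p^3$. The closure of the set of pairs $(X,Y)$ contains the half-line $X\ge0$, $Y=3$. For each $\eta>0$ it also contains a half-strip $X\ge X_0$, $\eta\le Y\le3$.*

**Theorem 3.** *Every open interval in $(1,\infty)$ contains orders $r\ne r'$ for which a cascade of order $r$ and a cascade of order $r'$ have the same $p$, $\delta$ and $\alpha$.*

The inequality $T>0$ is due to Tsujii for $r=2$ [9] and to Smania for all real $r$ [10]. Equation (2) makes it quantitative. Since $\delta/\alpha^r=\lim T_n^{1/n}$, Eq. (3) follows from (2).

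For $N=1,2$ we have $T=1$ and $T=1-1/r$. We therefore take $N\ge3$, so that $-2^{1/(r-1)}<c<-1$. In the coordinate $y=x-c$ the map is
$$F(y)=|y+c|^r,\qquad (F^k)'(0)=(f_c^k)'(c).$$
It preserves $[0,\beta]$, where $\beta$ is its largest fixed point. Its Schwarzian derivative is negative, which has two standard consequences [11]. All cycles except that of $0$ are repelling. Also $\xi_k=|(F^k)'|^{-1/2}$, for $k\ge1$, is strictly convex on intervals free of critical points of $F^k$.

### B. The upper bound

We prove $\xi_k(0)\le k+1$ for $k<N$. This gives $T\le\sum_{k<N}(k+1)^2\le N^3$. The subexponential form of this derivative estimate is due to Nowicki and Sands [12].

*Step 1.* Let $1\le k<N$, $G=F^k$ and $y\in\mathbb R$. If $y\le G(y)$, $G(y)>0$ and $G(y)\le F^i(y)$ for $0<i<k$, then
$$\xi_k(y)\le\Gamma(y):=1+\sqrt{1-y/G(y)} .\tag{4}$$

We use induction on $k$. If $G(y)=y$, then $\xi_k(y)<1$. If $G(y)=F^i(y)$, this value lies on a repelling cycle, so $\xi_k(y)<\xi_i(y)\le\Gamma(y)$.

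Now take a maximal interval on which the hypotheses hold strictly, and write $\xi=\xi_k$. Each end is one of the two kinds just treated, or is infinite, or is a zero $z<0$ of $G$. At infinity $\xi\to0$. At a zero, $\xi\asymp|y-z|^{(1-r)/2}$ while $\Gamma\asymp|y-z|^{-r/2}$. Thus $\xi<\Gamma$ near both ends.

If (4) fails, there are $y_1<y_2$ at which $\xi=\Gamma$, with $\xi'(y_1)\ge\Gamma'(y_1)$ and $\xi'(y_2)\le\Gamma'(y_2)$. At these points $y/G=2\xi-\xi^2$, and differentiation gives
$$\Gamma'=-\frac1{\xi G}\quad(G'>0),\qquad \Gamma'=-\frac1{\xi(\xi-1)G}\quad(G'<0).$$

If $G'>0$, then $(\xi G)'=G(\xi'-\Gamma')$ at both points. This contradicts $(\xi G)''=\xi''G>0$.

If $G'<0$, then $\xi'(y_2)<0$, so both $\xi$ and $G$ decrease on $[y_1,y_2]$. Hence $\xi'(y_1)\ge\Gamma'(y_1)>\Gamma'(y_2)\ge\xi'(y_2)$, which contradicts convexity. This proves (4).

*Step 2.* Let $E_k=\{y\in[0,\beta]:F^i(y)\ge y\text{ for }i\le k\}$. We prove by induction on $k<N$ that
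$$\xi_k\le k+1\quad\text{on }E_k.\tag{5}$$

The case $k=0$ is trivial. By convexity, the maximum of $\xi_k$ on a component of $E_k$ is attained at an endpoint. A nonzero endpoint has some period $l\le k$. There $\xi_k\le\xi_i$ with $i=k\bmod l$, so
$$\xi_k\le i+1\le(k+1)/2.\tag{6}$$

Only $y=0$ remains. Let $F^j(0)$ be the smallest of $F(0),\dots,F^k(0)$, and put $G=F^j$, $u_i=G^i(0)$. Then $u_1\in E_{k-j}$, and $\xi_j(0)\le2$ by (4). If $k<2j$, we get $\xi_k(0)\le2(k-j+1)\le k+1$. If the component of $u_1$ in $E_{k-j}$ misses $0$, then (6) gives $\xi_k(0)\le k-j+1$.

So assume $k\ge2j$ and $[0,u_1]\subset E_{k-j}$. Then $F^{k-j}$ has no critical point on $[0,u_1]$, and $G(u_1)\ge G(0)$. Inductively, for $1\le i\le k/j$ we have $u_{i-1}<u_i$, and $F^{k-ij}$ has no critical point on $[0,u_i]$. In particular $G$ increases on $[0,u_i]$ when $(i+1)j\le k$.

The map $G$ has no critical value in $(0,u_1]$, so this branch extends to the left until $G=0$. The convex function $\xi_jG=|(1/G)'|^{-1/2}$ vanishes there, and hence increases. So $1/G$ is convex on the branch.

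Put $\tau_i=\sqrt{1-u_i/u_{i+1}}$. Comparing the tangent of $1/G$ at $u_{i-1}$ with its chord over $[u_{i-1},u_i]$ gives $\xi_j(u_{i-1})\tau_i\le\tau_{i-1}$. Since $\tau_0=1$,
$$\xi_{ij}(0)\,\tau_i\le1\qquad\text{for }(i+1)j\le k.\tag{7}$$

Let $n\le k/j$ be the largest integer such that $u_{i+1}=\min_{1\le h\le k-ij}F^h(u_i)$ for all $i<n$. Then $n\ge1$, and (4) gives $\xi_j(u_i)\le1+\tau_i$ for $i<n$. With (7) we obtain
$$\xi_{nj}(0)\le n+1 .$$
Put $k'=k-nj$, so that $u_n\in E_{k'}$. If $k'<j$, then $\xi_k(0)\le(n+1)(k'+1)\le k+1$. Otherwise let $w=F^h(u_n)$ be the minimum over $1\le h\le k'$. Then $u_n\le w<u_{n+1}$, and there are two cases.

Suppose $h<j$. Then $F^h(\zeta)=F^j(\zeta)$ for some $\zeta\in(0,u_n)$. Removing turns of the repelling cycle reached by $\zeta$ shows that $\xi_i(\zeta)\le j$ whenever $\zeta\in E_i$ and $i\le k'$. The endpoint argument on $E_i\cap[\zeta,\beta]$, with induction on $i$, extends this bound to that whole set. Hence $\xi_k(0)\le(n+1)j\le k$.

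Suppose $h>j$. We claim that $k'-h<j$. Otherwise $F^h$ and $G$ are both monotone on $[0,u_{n+1}]$. Since $F^h(u_{n+1})=G(w)>w$, the map $F^h$ increases there. So $u_n\le F^h(u_{n-1})<w$, and applying $G$ gives $w\ge u_{n+1}$, a contradiction. Now (4), (7) and $w\in E_{k'-h}$ give
$$\xi_k(0)\le\xi_{nj}(0)(1+\tau_n)(k'-h+1)\le(n+2)(k'-h+1)\le k+1 .$$
This proves (5).

### C. The lower bound

Here, and only here, we use the following convexity theorem of Smania [10, Theorem 5.2].

*Let $-2^{1/(r-1)}<c<-1$, and suppose that every cycle of $F$ with positive minimum is repelling. If $0\le y\le F^m(y)$, $F^m(y)>0$ and $F^i(y)>F^m(y)$ for $0<i<m$, then $(F^m)''(y)>0$.*

Put $W_l=\sum_{k<l}1/(F^k)'$. If $y$ first reaches $0$ at time $d\ge1$, set $\bar v(y)=W_d(y)$. If $y$ lands on a repelling cycle, set $\bar v(y)=W_\infty(y)$. Let $z_n$ be the smallest $y\ge0$ that reaches $0$ at a time $1\le d\le n$. Then $\bar v(z_1)=1$ and $\bar v(z_N)=T$. The lower bound in (2) follows by iterating
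$$\bar v(z_n)\ge\frac{r-1}{4r}\,\bar v(z_M),\qquad M=\lceil n/2\rceil,\quad 2\le n\le N.\tag{8}$$
We prove (8) by interpolating $\bar v$ with a continuous function whose slope is bounded above.

*Step 1: two estimates.* Write $y_i=F^i(y)$ and $D_i=(F^i)'(y)$. Suppose that $y_1,\dots,y_{l-1}$ are distinct and exceed both $y_0\ge0$ and $y_l$. Differentiation gives
$$W_l'=-\Big(1-\frac1r\Big)\sum_{1\le j\le k<l}\frac{D_j}{y_jD_k}.$$
Following [10], group the terms by the position $m$ of the minimum of $y_j,\dots,y_k$. Let $m_-<m<m_+$ be the nearest indices with values below $y_m$, and put $G_m=F^{m-m_-}$. Then
$$W_l'(y)=-\sum_{0<m<l}\frac{G_m''}{G_m'^2}(y_{m_-})\;W_{m_+-m}(y_m).\tag{9}$$
Each first factor is positive by the convexity theorem.

Next let $G=F^l=|h|^r$, where $h=F^{l-1}+c$ has no critical point on the closed interval between $q$ and $z$. If $G(z)=0$ and $G''(q)\ge0$, then
$$|G(q)/G'(q)|\le\vartheta|z-q|,\qquad\vartheta=\frac{r+1}{2r}<1.\tag{10}$$
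To see this, let $\psi$ be the inverse of $h/h(q)$ on $[0,1]$. The condition $G''(q)\ge0$ says that $\psi''(1)/\psi'(1)\le r-1$. The function $|\psi'|^{-1/2}$ is concave, so
$$|\psi'(x)|\ge|\psi'(1)|\Big(1+\tfrac{r-1}2(1-x)\Big)^{-2}.$$
Integrating, and using $|\psi'(1)|=r|G(q)/G'(q)|$, gives (10).

*Step 2: wells.* Let $b>0$ be the smallest point of period at most $M$. Then
$$F^i(y)>y\qquad\text{for }0\le y<b,\ 1\le i\le M.\tag{11}$$
Let $l(y)\le\infty$ be the first $l\ge1$ with $F^l(y)<\max(y,b)$. A *well* is a maximal interval in $[0,\beta]$ on which $l(y)$ is a constant $l\le n$, and on which either $y>b$ or $l>M$.

At an endpoint $q>0$ of a well, $G=F^l$ takes the value $\max(q,b)$, which is the minimum of a repelling cycle. Hence there are finitely many wells. The iterates before time $l$ stay at or above $b$, so $h=F^{l-1}+c$ has no critical point on the closed well.

A well $(q,q')$ contains exactly one zero $z$ of $G$. Below $b$ this follows from $G(q)=G(q')$. Above $b$ it follows from $G'(q)<-1$ and $G'(q')>1$.

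We also have $G''\ge0$ at every endpoint $q>0$. For $q<b$, apply the convexity theorem at nearby points of the well. For $q\ge b$, apply it to the first return $K$ of the periodic point $q$ (for $q=\beta$, simply $F''>0$). Passing to $G$ multiplies $K''/K'^2$ by a positive sum $1+\rho^{-1}+\dots$, where $\rho=K'(q)$. So (10) applies at the endpoints.

By (11), a point of a well below $b$ that reaches $0$ within $n$ steps is the zero of that well. We work on $[\min(z_n,b),\beta]$. If $z_n<b$ lies in a well, only the right half of that well is used.

*Step 3: interpolation.* On each well, let $v=\bar v$ at the endpoints and at the zero, and let $v$ be affine in between. Let $\Omega$ be the complement of the wells. For $y\in\Omega$ define
$$R(y)=\min_{1\le i\le M}F^i(y)\ \text{ if }l(y)\le M,\qquad R(y)=\min_{1\le i\le n}F^i(y)\ \text{ otherwise}.$$
Then $R$ is continuous and $R(y)\ge y$. Equality holds exactly at the minima $P\ge b$ of cycles of period at most $n$. Set $v(P)=\bar v(P)$. Elsewhere on $\Omega$, choose $i$ with $F^i(y)=R(y)$ and set
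$$v(y)=W_i(y)+\frac{v(R(y))}{(F^i)'(y)} .\tag{12}$$
The recursion terminates, since an increasing $R$-orbit cannot converge to a repelling point.

Continuity of $v$ is checked from right to left. Where two indices tie, where the two definitions of $R$ meet, and at the ends of wells, $R(y)$ is one of the points $P$. All the formulas then give $\bar v(y)$. Each side of a point $P$ either lies in a well or is mapped by $R$ to the right of $P$, with derivative of modulus greater than one. In the second case, iterating (12) gives $v(y)\to\bar v(P)$.

Moreover $v=\bar v$ at each $z<b$ that reaches $0$ within $n$ steps. Indeed, either $z$ is the zero of a well, or $R(z)<b$ reaches $0$ sooner and (12) applies.

*Step 4: the slope.* Put $\kappa(y)=v(y)/y$. We pass through the wells and the components of $\Omega$ from right to left, starting from $v(\beta)>0$. At each endpoint $e$ we claim that:

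- $v>0$ on $[e,\beta]$;
- $W_l>0$ on all wells to the right of $\max(e,b)$;
- $v'\le\vartheta\kappa(\max(e,b))$ on $[e,\beta]$, outside a countable set.

Whenever (9) is used, the points $y_m$ lie in wells above $b$ that have already been treated, and $m_+-m=l(y_m)$. So the derivative in (9) is nonpositive.

Consider a well $(q,q')$. At its endpoints $v=W_l+\kappa(G)\,G/G'$, while $v(z)=W_l(z)$. Since $W_l'\le0$, Eq. (10) gives
$$v'\le\vartheta\kappa(G(q'))\ \text{ on }(z,q'),\qquad v'\le\vartheta\kappa(G(q))\ \text{ on }(q,z),\tag{13}$$
provided these values of $\kappa$ are positive.

Below $b$ both values equal $\kappa(b)>0$. Above $b$ we have $W_l(q')=v(q')(1-1/G'(q'))>0$. So $W_l>0$ on the whole well, and
$$v(q)=\frac{W_l(q)}{1+1/|G'(q)|}\ge\frac{v(z)}2>0.\tag{14}$$
Then (13) yields $\kappa(q')\le\kappa(z)\le\kappa(q)$, and the claim passes to $q$.

Consider a component of $\Omega$ with right end $e$. As long as $v>0$ to the right of $y$, differentiating (12) gives
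$$v'=W_i'+v'\circ R-(v\circ R)\frac{R''}{R'^2}\le v'\circ R .$$
Outside a countable set, the $R$-orbit of $y$ ends in a well to the right of $e$. Hence $v'(y)\le\vartheta\kappa(\max(e,b))$. For $e>b$ this gives $v(y)\ge\kappa(e)y$, so positivity persists and the claim passes to the left end.

Below $b$, on wells and components alike, the slope bound gives
$$v(y)\ge v(b)-\vartheta\kappa(b)(b-y)\ge(1-\vartheta)v(b)>0.\tag{15}$$
This completes the induction.

By (11) the multiplier of $b$ is less than $-1$, so $b$ is the left end of a well. Its return map sends $(b,z)$ onto $(0,b)$. Therefore its zero is $z=z_M$, and either $z_n=z_M$ or $z_n<b$. In the first case (8) is trivial. In the second, (14) and (15) give $\bar v(z_n)\ge\frac12(1-\vartheta)\bar v(z_M)$, which is (8). Theorem 1 is proved.

### D. The cascades near a crisis and near intermittency

We now construct universal cascades for real $r$. The patterns near the crisis are those of [7]. Those near intermittency [13] are similar to patterns studied for $r=2$ by Hinkle [14].

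Fix $r_0>1$, a small interval of orders around it, and $L>2^{r_0/(r_0-1)}$. Let $\mathcal B_\epsilon$ be the set of holomorphic functions $\phi$ on $|t|,|y|<L$ with $\sup|\phi-\phi_0|<\epsilon$, where $\phi_0=t+y$. Each $\phi$ defines a family $f_t(x)=\phi(t,|x|^r)$. For complex arguments, absolute values are continued analytically from the two real half-lines.

Given a superstable pattern, let $\mathcal R\phi$ be the return family normalized as in (1), with magnifications $A(\phi)$ and $B(\phi)$. We claim the following.

*For small $\epsilon$ there are patterns $\mathsf C_q$ of every large period $q$, and $\mathsf S_s$ of every large period $s\equiv1\pmod3$, for which $\mathcal R:\mathcal B_\epsilon\to\mathcal B_{\epsilon/4}$ is holomorphic, preserves real families and is continuous in $r$. Uniformly in $\phi$ and $r$, we have $\|\mathcal R\phi-\phi_0\|=O(1/|A|)$ and*
$$\begin{aligned}\mathsf C_q:&\quad\log|A|=q\chi(r)+O(1+q\|\phi-\phi_0\|),&&|B|\asymp|A|^r,\\ \mathsf S_s:&\quad\log|A|=O(1),&&|B|\asymp s^3|A|^r,\end{aligned}\tag{16}$$
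*where $\chi(r)=\log(2r)/(r-1)$.*

*The common mechanism.* Each pattern has two legs. The first carries the point $\phi(t,y)$ to a point $\Xi(\sigma,y)$ near a repelling fixed point $x_*(t)$, where $t=t(\sigma)$ is a local parameter of bounded distortion. We require that $\Xi-x_*$ be bounded and holomorphic on a bidisc of fixed size. It must vanish at the center $(\sigma_0,0)$, with partial derivatives $a_1,a_2$ bounded away from zero.

The second leg has $m$ steps and ends near $0$. Its inverse is $g_t^m$, where $g_t$ is an inverse branch with $g_t^m(0)\to x_*$. The return $\Psi(\sigma,y)$ thus solves $\Xi=g_t^m(\Psi)$.

Let $\mu_t$ be the multiplier of $x_*$, and $\mu$ its value at $\sigma_0$. By Koenigs' linearization, $\mu_t^m(g_t^m-x_*)$ converges to a univalent function $k_t$ on a fixed disc about $0$. Substitute $(\sigma-\sigma_0,y)=\mu^{-m}(\hat\sigma,\hat y)$. As $m\to\infty$, the equation for $\Psi$ tends to
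$$a_1\hat\sigma+a_2\hat y=k_{t(\sigma_0)}(\Psi).$$

So for large $m$, the function $\Psi(\cdot,0)$ has a simple zero, which depends holomorphically on $\phi$. On a bidisc of radius $\asymp|\mu|^{-m}$ around this zero $\Psi$ is bounded, and both its partial derivatives are $\asymp|\mu|^m$. Therefore
$$|A|^{r-1}\asymp|\mu|^m,\qquad |B|\asymp|A|^r/|t'(\sigma_0)|.\tag{17}$$
The rescaling (1) uses only a fraction $O(1/|A|)$ of this radius. Cauchy's estimates then give $\|\mathcal R\phi-\phi_0\|=O(1/|A|)$.

*The crisis.* For $\phi_0$ and $t=-2^{1/(r-1)}$, the point $f_t^2(0)$ is the positive fixed point, whose multiplier is $2r$. Take $t=\sigma$, $\Xi=f_t(\phi(t,y))$, and the positive inverse branch. Then
$$a_1=1-2r+\frac1{2r-1}\ne0,\qquad a_2=-2r .$$
These conditions persist on $\mathcal B_\epsilon$, with $\mu=2r+O(\|\phi-\phi_0\|)$. With $q=m+2$, Eq. (17) gives the first line of (16).

*Intermittency.* For $c<-1$ let $g(x)=-(x-c)^{1/r}$ and $J=[g^2(0),0]$. The map $f_c^3$ increases on $J$, starting from the value $c$. It lies below the diagonal for $c$ near $-1$, but not at the crisis.

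Let $t_S$ be the largest $c<-1$ at which it touches the diagonal, say at $x_0$. This point is interior to $J$, since $(f_c^3)'(0)=0$, and it has multiplier $1$. The negative Schwarzian derivative makes the contact unique and gives $(f_c^3)''(x_0)<0$.

The cycle satisfies $x_1<x_0<0<x_2$ and $|x_0|<x_2<|x_1|$. Put $P=f_c'(x_2)$ and $Q=|f_c'(x_1)|>P$. Convexity of $f_c$ gives
$$P-1>\frac{|x_1|-x_2}{x_2-|x_0|},\qquad Q>\frac{x_2+|x_0|}{|x_1|-x_2}.$$
So $P(Q-1)>Q(P-1)>1$, and $\partial_cf_c^3(x_0)=1+P-PQ\ne0$. The tangent bifurcation is therefore generic, and it persists at a parameter $t_S(\phi)$.

At $t_S$, the $f^3$-orbit of $0$ decreases to $x_0$, so all other cycles repel [11]. The negative fixed point $x_*$ lies in $(c,x_0)$, and its preimages under $f^3|_J$ increase to $x_0$. Also $g^m(0)\to x_*$, because an increasing branch of $f^2$ cannot have two adjacent repelling fixed points.

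We now use the theorem on parabolic implosion [15]. It provides a constant $K(\phi)\ne0$ and incoming and outgoing Fatou coordinates such that
$$f_t^{3n}\to\Phi_{\rm out}^{-1}(\Phi_{\rm in}+\sigma)\qquad\text{along }t=t_S+K(n-\sigma)^{-2}.$$
The convergence is locally uniform in the point and in $\sigma$. It also holds along convergent sequences of maps, so by normality it is uniform in $\phi$ and $r$.

Take $\Xi=f_t^{3n+2}(\phi(t,y))$. The forward orbit of the critical value and the backward orbit of $x_*$ both avoid $0$. So the limit of $\Xi-x_*$ has a zero $(\sigma_0,0)$ with $a_1a_2\ne0$, and the same holds for large $n$.

Fix $m\equiv1\pmod3$ so large that $\|\mathcal R\phi-\phi_0\|<\epsilon/4$. The period is $s=3n+3+m$, and $|t'|\asymp s^{-3}$. Now (17) gives the second line of (16), and the claim is proved.

*Universality.* By Cauchy's estimate, each of these operators contracts $\mathcal B_{\epsilon/4}$ by the factor $1/3$. So the composition along any finite word in the letters $\mathsf C_q,\mathsf S_s$ has a unique attracting fixed point, continuous in $r$.

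Iterating from $\phi_0$ produces a cascade of $|x|^r+c$ whose families (1) converge. Every real family in $\mathcal B_\epsilon$ has the same constants. They are the products of $|A|$ and of $|B|$ over the letters, evaluated along the fixed point's orbit. The factor $p$ is the product of the periods of the letters.

### E. The independence of the exponents and the classes of chaos

By (16), the cascade $\mathsf S_s$ has bounded $\alpha$ and $\delta\asymp s^3$, so its point $(X,Y)$ tends to $(0,3)$. For $\mathsf C_q$ we have $X\to\infty$ and $Y\to0$.

For fixed letters $U_i$, contraction shows that the word $U_1^{k_1}\cdots U_j^{k_j}$ has
$$\log\alpha=\sum_ik_i\log\alpha_{U_i}+O(1),\qquad\log\delta=\sum_ik_i\log\delta_{U_i}+O(1).$$
Dividing by $\log p=\sum k_i\log p_{U_i}$, we see that the closure of the pairs $(X,Y)$ contains the closed convex hull of the points of the letters.

This hull is unbounded in the $X$ direction, so it is preserved by translations to the right. It contains the segment from $(0,3)$ to a point with $Y<\eta$. Theorem 2 follows.

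For Theorem 3, choose $r_0$ in the given interval with $(1/\chi)''(r_0)\ne0$. This is possible because $1/\chi=(r-1)/\log(2r)$ is analytic and not affine. Put $\lambda=3(1/\chi)'(r_0)$. For large $q\equiv1\pmod3$, choose $q'\equiv1\pmod3$ with
$$q'=2q-\lambda\log q+O(1).$$
With $k=q$, consider the words
$$U=\mathsf S_{q'^k}\,\mathsf C_q^{2k},\qquad V=\mathsf S_{q^{2k}}\,\mathsf C_{q'}^{k}.$$
Both have $p=q^{2k}q'^k$. Every letter $\mathsf C$ but the first acts on a family exponentially close to $\phi_0$. So (16) gives
$$\begin{aligned}\log\alpha_U(r)&=2kq\chi(r)+O(k),&\log\delta_U(r)&=r\log\alpha_U(r)+3k\log q+O(k),\\ \log\alpha_V(r')&=kq'\chi(r')+O(k),&\log\delta_V(r')&=r'\log\alpha_V(r')+6k\log q+O(k).\end{aligned}$$

Set $r'=r-\tau\log q/(2q)$, and define continuous functions of $(r,\tau)$ by
$$\Delta_1=\frac{\log\alpha_U(r)-\log\alpha_V(r')}{k\log q},\qquad \Delta_2=\frac{\log\delta_U(r)-\log\delta_V(r')}{k\log q}-r'\Delta_1 .$$
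As $q\to\infty$, locally uniformly,
$$(\Delta_1,\Delta_2)\to\big(\lambda\chi(r)+\tau\chi'(r),\ \tau\chi(r)-3\big).$$
The limit vanishes at $(r_0,3/\chi(r_0))$. Its Jacobian there is $-3\chi^2(1/\chi)''\ne0$.

By stability of the Brouwer degree, $(\Delta_1,\Delta_2)$ has a nearby zero for every large $q$. At that zero $\tau>0$, so $r'\ne r$, while $\alpha_U(r)=\alpha_V(r')$ and $\delta_U(r)=\delta_V(r')$ exactly. This proves Theorem 3.

The two classes differ in a measurable way: near the critical value, their cycles scale by the different factors $\alpha^r$ and $\alpha^{r'}$.

## III. Conclusions

For every real critical order and every cascade whose constants exist, the critical exponents satisfy $-\gamma\le1/\nu_1-r/\nu_2\le3$. The empirical law $\delta\propto\alpha^r$ therefore always holds up to a power of the period, and near intermittency it fails by the full factor $p^3$.

The independence of the two exponents proposed in [4] holds in a precise form, since their values are dense in a planar region. The proposed classification of chaos by these exponents fails once the pattern and the order are both allowed to vary.

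Two questions remain open. The first is the best value of $\gamma$. For $r=2$ it is at most $3$, and period doubling shows that it is at least $\log_2(\alpha^2/\delta)=0.424\ldots$. The second is whether $(p,\delta,\alpha)$ separates the periodic orbits of renormalization at a fixed order.
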